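\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\PP{\mathcal P}
\newcommand\QQ{\mathcal Q}

\begin{document}

\title{Partitioning graphs with no odd $H$ minor into three subgraphs with small components: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Oum proved that a graph with no odd $H$ minor and maximum degree at most $\Delta$ can be partitioned into three induced subgraphs whose components have size bounded in terms of $H$ and $\Delta$. We give a short proof that uses neither the graph minor structure theorem nor the grid minor theorem. A counting argument bounds the tree-width of consecutive distance layers in a graph of bounded degree with no large complete minor, and a minimum odd cycle transversal reduces odd minors to ordinary minors. The resulting bound on the components is polynomial in $\abs{V(H)}$ and $\Delta$.
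\end{abstract}

\section{Introduction}

A proper coloring of a planar graph may need four colors. One color can be saved if the maximum degree is bounded and monochromatic components of bounded size are allowed. Esperet and Joret~\cite{ej} proved this for graphs on any fixed surface, and the Hex lemma~\cite{gale} shows that a second color cannot be saved. Two colors do suffice when the tree-width is bounded.

\begin{theorem}[{Alon, Ding, Oporowski, and Vertigan~\cite[Theorem 2.2]{adov}}]\label{thm:adov}
Let $w\ge3$ and $\Delta\ge1$ be integers. The vertex set of a graph of tree-width at most $w$ and maximum degree at most $\Delta$ has a partition into two sets, each inducing a subgraph whose components have at most $24w\Delta$ vertices.
\end{theorem}

Liu and Oum~\cite{lo} extended the theorem of Esperet and Joret to graphs excluding a minor, and even to graphs excluding an odd minor. Here $H$ is an \emph{odd minor} of $G$ if $G$ contains disjoint trees $T_v$, $v\in V(H)$, each properly colored with colors $1$ and $2$, so that for every $uv\in E(H)$ some edge between $T_u$ and $T_v$ has ends of equal color. The purpose of this paper is to give a short proof of their main theorem.

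\begin{theorem}[{Liu and Oum~\cite[Theorem 1.6]{lo}}]\label{thm:main}
Let $H$ be a graph and $\Delta$ a positive integer. There is an integer $N$ such that every graph $G$ with maximum degree at most $\Delta$ and no odd $H$ minor has a vertex partition $X_1,X_2,X_3$ in which all components of each $G[X_i]$ have at most $N$ vertices.
\end{theorem}

\paragraph{Earlier proofs}
The proof in~\cite{lo} uses the structure theory of Robertson and Seymour~\cite{rs}, the theorem of Esperet and Joret, and a theorem on odd minors by Geelen, Gerards, Reed, Seymour, and Vetta~\cite{ggrsv}. Liu and Wood~\cite{lwminor} proved a more general result, again using the structure theory. For ordinary minors, other proofs based on the structure theorem are due to Dujmovi\'c, Esperet, Morin, Walczak, and Wood~\cite{demww} and to Bonamy et al.~\cite{bonamy}.

The work closest to ours is that of Hickingbotham~\cite{h}, who avoided the structure theorem. He showed that boundedly many consecutive distance layers have bounded tree-width in graphs of bounded degree that exclude a minor, or merely an induced minor, and then applied a coloring lemma from~\cite{demww}. His proof uses the grid minor theorem, through its induced version~\cite{k}, an induced version of Menger's theorem, and the fact that a grid with many jumps has a large complete minor. It does not cover odd minors, since bipartite graphs of maximum degree three contain all graphs as induced minors.

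\paragraph{The present proof}
We follow Hickingbotham's plan of bounding the tree-width of consecutive layers, and add two ingredients. Lemma~\ref{lem:nbhd} obtains this bound by counting intersections between two families of paths, with no need for a grid. Lemma~\ref{lem:oct} shows that, in a $2$-connected graph as in Theorem~\ref{thm:main}, the edges meeting a minimum odd cycle transversal form a graph with no large complete minor. After that, the coloring is constructed directly, without tangles, surfaces, vortices, or an induction on precolored sets.

We use four results without proof: Menger's theorem, Mader's bound on the number of edges of a graph with no $K_t$ minor, Theorem~\ref{thm:adov}, and the theorem of Geelen et al. The last two are also used in~\cite{lo}, and the last is needed only for odd minors. None of the four depends on the structure theorem or the grid minor theorem.

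Our value of $N$ is polynomial in $\abs{V(H)}$ and $\Delta$. For ordinary minors, Brada\v{c}, Fox, Steiner, Sudakov, and Zhang~\cite{bfssz} derived such a bound from~\cite{demww} and the polynomial structure theorem~\cite{gsw}. We know of no earlier polynomial bound for odd minors.

\bigskip

All graphs are finite and simple. For $X\subseteq V(G)$, we write $N_G(X)$ for the set of vertices outside $X$ with a neighbor in $X$. We call $X$ \emph{connected} if it is nonempty and $G[X]$ is connected. A \emph{$K_t$-model} consists of $t$ disjoint connected sets, its \emph{branch sets}, every two of which are joined by an edge. A graph has a $K_t$ minor exactly when it has a $K_t$-model. Colorings need not be proper, and a \emph{monochromatic component} is a component of the subgraph induced by one color class. We assume throughout, as we may, that $\Delta\ge2$ and $t\ge3$.

Section~\ref{sec:structure} contains the structural results. We color the graph and prove Theorem~\ref{thm:main} in Section~\ref{sec:color}, and close with some remarks in Section~\ref{sec:remarks}.

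\section{Structural lemmas}\label{sec:structure}

A \emph{tree-decomposition} of a graph assigns a set of vertices, called a \emph{bag}, to each node of a tree, so that the ends of each edge lie in a common bag, and the nodes whose bags contain any given vertex form a nonempty subtree. A graph has \emph{tree-width} less than $k$ if it has a tree-decomposition whose bags have at most $k$ vertices.

\begin{theorem}[Mader~\cite{mader}]\label{thm:mader}
For every $t$ there is a positive integer $c_t$ such that every graph with $n\ge1$ vertices and no $K_t$ minor has fewer than $c_tn$ edges.
\end{theorem}

One may take $c_t=O(t\sqrt{\log t})$~\cite{kostochka,thomason}; this matters only for the size of~$N$. The next two lemmas are standard (see~\cite{djgt} for a stronger form of the first), and we prove them for completeness.

\begin{lemma}\label{lem:linked}
Let $h\ge n\ge1$ be integers. A graph $F$ of tree-width at least $h+n$ has a set $X$ of $h$ vertices such that any two $n$-element subsets of $X$ are joined by $n$ disjoint paths of $F$.
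\end{lemma}

\begin{proof}
Suppose that there is no such set. We show by induction on $\abs A$ that whenever $X\subseteq A\subseteq V(F)$ and $\abs X\le h$, the graph $F[A]$ has a tree-decomposition with bags of size at most $h+n$, one of which contains $X$. Taking $A=V(F)$ gives a contradiction.

We may assume that $\abs A>h$ and, by enlarging $X$, that $\abs X=h$. By Menger's theorem, $F[A]=F[A_1]\cup F[A_2]$ for sets $A_1,A_2$ that each contain at least $n$ vertices of $X$ and whose intersection $S$ has fewer than $n$ vertices. In particular, $A_1,A_2\ne A$. The sets $X_1=(X-A_2)\cup S$ and $X_2=(X-A_1)\cup S$ have fewer than $h$ vertices. Apply the induction hypothesis to $X_i\subseteq A_i$ for $i=1,2$, and join the bags containing $X_1$ and $X_2$ to a new bag $X\cup S$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $R$ be a connected set of vertices of degree at most $\Delta$ in a graph $G$. Let $k,m$ be positive integers, and let $W\subseteq N_G(R)$ with $\abs W\ge km\Delta$. Then there are disjoint connected sets $R_1,\ldots,R_k\subseteq R$ and disjoint $m$-element sets $W_1,\ldots,W_k\subseteq W$ with $W_i\subseteq N_G(R_i)$ for all $i$.
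\end{lemma}

\begin{proof}
Assign each vertex of $W$ to one of its neighbors in $R$. Take a rooted spanning tree of $G[R]$, and let the \emph{weight} of a subtree be the number of vertices assigned to its vertices. Choose a deepest vertex $v$ such that the subtree $T_v$ formed by $v$ and its descendants has weight at least $m$. If $v$ has $a$ children and $b$ vertices assigned to it, then $a+b\le\Delta$, so $T_v$ has weight at most $a(m-1)+b\le m\Delta$. Let $R_1=V(T_v)$, and let $W_1$ consist of $m$ vertices assigned to $R_1$. Delete $T_v$ and repeat. Each step removes weight at most $m\Delta$, so $k$ steps are possible.
\end{proof}

We come to the main lemma. Its first step is the observation that a collection of linkages either contains disjoint paths, one from each, or includes two linkages that intersect often. This idea comes from Diestel, Jensen, Gorbunov, and Thomassen~\cite{djgt} and Reed and Wood~\cite{rw}. In our setting all the intersection points have neighbors in $R$, so we can finish by splitting $R$ a second time. Put
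\[
w(t,\Delta)=8c_t^2t^5\Delta^2 .
\]

\begin{lemma}\label{lem:nbhd}
Let $G$ be a graph with no $K_t$ minor, and let $R$ be a connected set of vertices of degree at most $\Delta$ in $G$. Then $F=G[N_G(R)]$ has tree-width less than $w(t,\Delta)$.
\end{lemma}

\begin{proof}
Suppose not. Let $m=4c_t^2$ and $n=t^4m\Delta$, so that $w(t,\Delta)=2tn\Delta$. Let $X\subseteq V(F)$ be given by Lemma~\ref{lem:linked} with $h=tn\Delta$.

\medskip\noindent\textbf{Claim:} There are two families $\PP$ and $\QQ$, each consisting of $n$ disjoint paths of $F$, such that at least $nm\Delta$ pairs $(P,Q)\in\PP\times\QQ$ intersect.

\smallskip\noindent\textbf{Proof of Claim:}
By Lemma~\ref{lem:split}, there are disjoint connected sets $R_1,\ldots,R_t\subseteq R$ and disjoint $n$-element sets $X_i\subseteq X\cap N_G(R_i)$. For $1\le i<j\le t$, let $\PP_{ij}$ be a family of $n$ disjoint paths of $F$ from $X_i$ to $X_j$. Choose paths $P_{ij}\in\PP_{ij}$ uniformly and independently at random. Some two of them always intersect, since otherwise the sets $R_i\cup\bigcup_{j>i}V(P_{ij})$ would form a $K_t$-model. There are fewer than $t^4$ pairs of families. Hence, for some pair, the chosen paths intersect with probability at least $t^{-4}$. These two families have at least $n^2/t^4=nm\Delta$ intersecting pairs.
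$\Box$

\medskip
Form a set $W$ by choosing one common vertex from each intersecting pair $(P,Q)$. Different pairs give different vertices, so $\abs W\ge nm\Delta$. By Lemma~\ref{lem:split} again, there are disjoint connected sets $R'_1,\ldots,R'_n\subseteq R$ and $m$-element sets $W_i\subseteq W\cap N_G(R'_i)$.

Suppose that $W_i$ meets $p_i$ paths of $\PP$ and $q_i$ paths of $\QQ$. A vertex of $W$ is determined by the pair of paths containing it, so $p_iq_i\ge m$. Therefore $p_i+q_i\ge2\sqrt m=4c_t$, and by symmetry we may assume that $\sum_{i=1}^np_i\ge2c_tn$. The sets $R'_i$ and the paths of $\PP$ are pairwise disjoint. Contracting each of them to a vertex gives a minor of $G$ with $2n$ vertices and at least $2c_tn$ edges, contrary to Theorem~\ref{thm:mader}.
\end{proof}

Fix a vertex of a connected graph $G$. For an integer $i$, the \emph{layer} $L_i$ is the set of vertices at distance $i$ from this vertex; it is empty if $i<0$. Each edge lies within one layer or joins two consecutive layers.

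\begin{lemma}\label{lem:layers}
In a connected graph $G$ with no $K_t$ minor and maximum degree at most $\Delta$, any $r\ge1$ consecutive layers induce a subgraph of tree-width less than $w(t,\Delta)\Delta^r$.
\end{lemma}

\begin{proof}
Let $S=L_i\cup\cdots\cup L_{i+r-1}$. If $i\le0$, then $\abs S\le1+\Delta+\cdots+\Delta^{r-1}\le\Delta^r$ and we are done. Otherwise $R=L_0\cup\cdots\cup L_{i-1}$ is connected. For each vertex of $S-L_i$, choose one edge to the preceding layer. These edges divide $S$ into trees, each having one vertex in $L_i$ and at most $\Delta^r$ vertices in all. Contract each tree in $G[R\cup S]$. The resulting vertices are exactly the neighbors of $R$, and no degree in $R$ has increased. By Lemma~\ref{lem:nbhd}, they induce a graph with a tree-decomposition whose bags have size at most $w(t,\Delta)$. Replacing each vertex in a bag by the vertices of its tree gives the required decomposition of $G[S]$.
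\end{proof}

We now turn to odd minors.

\begin{theorem}[{Geelen et al.~\cite[Theorem 13]{ggrsv}}]\label{thm:ggrsv}
For every positive integer $\ell$ there is an integer $\tau_\ell\ge8\ell+2$, with $\tau_\ell=O(\ell\sqrt{\log 12\ell})$, such that the following holds. If $G$ has no odd $K_\ell$ minor, then for every $K_{\tau_\ell}$-model in $G$ there are a set $Z$ of fewer than $8\ell$ vertices and a bipartite block $U$ of $G-Z$ that meets every branch set disjoint from $Z$.
\end{theorem}

A set $X\subseteq V(G)$ is an \emph{odd cycle transversal} if $G-X$ is bipartite. Let $G_X$ denote the spanning subgraph of $G$ formed by the edges with at least one end in $X$.

\begin{lemma}\label{lem:oct}
Let $G$ be a $2$-connected graph with no odd $K_\ell$ minor and maximum degree at most $\Delta$, and let $X$ be an odd cycle transversal of minimum size. Then $G_X$ has no $K_t$ minor, where $t=\tau_\ell+8\ell(\Delta+1)$.
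\end{lemma}

\begin{proof}
Suppose that $G_X$ has a $K_t$-model. Apply Theorem~\ref{thm:ggrsv} in $G$ to $\tau_\ell$ of its branch sets, obtaining $Z$ and $U$. Since $U$ is a block,
\begin{equation}\label{eq:block}
\text{every path of $G-Z$ with both ends in $U$ is a subgraph of $U$.}
\end{equation}

Call a branch set of the $K_t$-model \emph{intact} if it avoids $Z$. The block $U$ contains vertices of two different intact sets. These vertices are joined by a path of $G-Z$ through any third intact set, so $U$ meets all intact sets by~\eqref{eq:block}. Consequently, each edge of $G_X$ between two intact sets lies on a path as in~\eqref{eq:block}, and so belongs to $U$. Such an edge has an end in $X$. Hence $X\cap V(U)$ meets all but at most one of the intact sets, and
\[
\abs{X\cap V(U)}\ge t-\abs Z-1>8\ell\Delta .
\]

Let $Y$ be the set of vertices of $U$ that have a neighbor in $V(G)-V(U)$. For $y\in Y$, let $C_y$ be the component of $(G-Z)-E(U)$ containing $y$. By~\eqref{eq:block}, $y$ is the only vertex of $U$ in $C_y$, so these components are distinct. Each $C_y$ contains a neighbor of $Z$. Indeed, otherwise $C_y-y$ would be nonempty and $y$ would separate it from $U-y$ in $G$, contrary to $2$-connectivity. Thus $\abs Y\le\Delta\abs Z<8\ell\Delta$.

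It follows that $X'=(X-V(U))\cup Y$ is smaller than $X$. But $G-X'$ is the disjoint union of the bipartite graphs $U-Y$ and $G-(X\cup V(U))$, a contradiction.
\end{proof}

\section{Small monochromatic components}\label{sec:color}

We need a form of Theorem~\ref{thm:adov} in which some vertices count as having both colors.

\begin{lemma}\label{lem:two}
Let $k\ge3$ and $m\ge1$ be integers, and let $G$ have tree-width less than $k$ and maximum degree at most $\Delta$. Let $Y\subseteq V(G)$ be such that the components of $G[Y]$ have at most $m$ vertices. Then $V(G)-Y$ has a partition $A_1,A_2$ such that the components of each $G[A_i\cup Y]$ have at most $48k\Delta^4m^3$ vertices.
\end{lemma}

\begin{proof}
Obtain $J$ from $G-Y$ by making $N_G(V(C))$ a clique for every component $C$ of $G[Y]$. These cliques have at most $m\Delta$ vertices, so $J$ has maximum degree at most $m\Delta^2$. Take a tree-decomposition of $G$ with bags of size at most $k$. In every bag, replace each $y\in Y$ by $N_G(V(C))$, where $C$ is the component of $G[Y]$ containing $y$. The nodes whose bags meet $C$ form a subtree, which intersects the subtree of each neighbor of $C$. So the result is a tree-decomposition of $J$, and its bags have size at most $km\Delta$.

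By Theorem~\ref{thm:adov}, $V(J)$ has a partition $A_1,A_2$ such that the components of each $J[A_i]$ have at most $24km^2\Delta^3$ vertices. A component of $G[A_i\cup Y]$ either is a component of $G[Y]$, or consists of vertices from one component of $J[A_i]$ together with components of $G[Y]$ adjacent to them. Its size is therefore at most $24km^2\Delta^3(1+m\Delta)\le48k\Delta^4m^3$.
\end{proof}

The next theorem with $I=\emptyset$ is the case of ordinary minors. We omit one color from each strip of layers, in cyclic order, and color the strips in two rounds. This method is adapted from Liu and Wood~\cite{lwlayer} and Dujmovi\'c et al.~\cite{demww}; we add an independent set $I$ whose vertices count as having all three colors.

\begin{theorem}\label{thm:minor}
Let $G$ be a graph with no $K_t$ minor and maximum degree at most $\Delta$, and let $I$ be an independent set of $G$. Then $V(G)-I$ has a partition $X_1,X_2,X_3$ such that the components of each $G[X_a\cup I]$ have at most $M=(48\,w(t,\Delta)\Delta^{12})^4$ vertices.
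\end{theorem}

\begin{proof}
We may assume that $G$ is connected, with layers $L_i$. For each integer $j$, let $V_j=(L_{2j}\cup L_{2j+1})-I$. As $I$ is independent, every edge between $L_{2j}$ and $L_{2j+1}$ has an end in $V_j$. Therefore
\begin{equation}\label{eq:sep}
\text{$V_j$ separates $\textstyle\bigcup_{i<j}V_i$ from $\textstyle\bigcup_{i>j}V_i$ in $G$.}
\end{equation}
Apart from isolated vertices, $G[V_{j-1}\cup V_j\cup V_{j+1}\cup I]$ lies in eight consecutive layers. By Lemma~\ref{lem:layers}, its tree-width is less than $k=w(t,\Delta)\Delta^8$. Put $m=48k\Delta^4$, so that $M=m^4$.

We read colors modulo $3$. The set $V_j$ will receive only the colors $j-1$ and $j+1$, and $V_j^a$ will denote its set of vertices of color $a$.

First, for each even $j$, apply Lemma~\ref{lem:two} to $G[V_j\cup I]$ with $Y=I$. This colors $V_j$ so that the components of each $G[V_j^a\cup I]$ have at most $m$ vertices.

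Next, for each odd $j$, let
\[
Y_j=V_{j-1}^{j+1}\cup V_{j+1}^{j-1}\cup I .
\]
By~\eqref{eq:sep}, no component of $G[Y_j]$ meets both $V_{j-1}$ and $V_{j+1}$, so each has at most $m$ vertices. Apply Lemma~\ref{lem:two} to $G[V_j\cup Y_j]$ with $Y=Y_j$. This colors $V_j$ so that the components of each $G[V_j^a\cup Y_j]$ have at most $48k\Delta^4m^3=M$ vertices.

Let $X_a=\bigcup_jV_j^a$, and let $C$ be a component of $G[X_a\cup I]$. It avoids $V_i$ whenever $i\equiv a\pmod3$. So by~\eqref{eq:sep}, $V(C)\subseteq V_{i+1}^a\cup V_{i+2}^a\cup I$ for some $i\equiv a$. Let $j$ be the odd one of $i+1$ and $i+2$. If $j=i+1$, then $a\equiv j-1$ and $V_{j+1}^a\subseteq Y_j$. If $j=i+2$, then $a\equiv j+1$ and $V_{j-1}^a\subseteq Y_j$. In both cases $V(C)\subseteq V_j^a\cup Y_j$, so $C$ has at most $M$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell=\abs{V(H)}$, so that $G$ has no odd $K_\ell$ minor. Let $t=\tau_\ell+8\ell(\Delta+1)$, let $M$ be as in Theorem~\ref{thm:minor}, and let $N=\Delta+\Delta^2M$. Note that $N$ is bounded by a polynomial in $\ell$ and $\Delta$. We may assume that $G$ is connected.

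We first $3$-color each block $B$ of $G$ so that its monochromatic components have at most $M$ vertices. This is trivial unless $B$ is $2$-connected. In that case, let $X$ be a minimum odd cycle transversal of $B$, let $I_1,I_2$ be a bipartition of $B-X$, and let $I_3=\emptyset$. The set $I=I_1\cup I_2$ is independent in $B_X$, and $B_X$ has no $K_t$ minor by Lemma~\ref{lem:oct}. Let $X_1,X_2,X_3$ be the partition of $X$ given by Theorem~\ref{thm:minor} for $B_X$ and $I$, and give color $a$ to $X_a\cup I_a$. Since $I_a$ is independent in $B$, the graph $B[X_a\cup I_a]$ is a subgraph of $B_X[X_a\cup I]$. So its components have at most $M$ vertices.

Now order the blocks so that each block $B$ after the first meets the union of the earlier ones in a single vertex $v_B$. In the coloring of $B$, change the color of every neighbor of $v_B$ that has the same color as $v_B$. At most $\Delta$ vertices change color, and they have neighbors in at most $\Delta^2$ of the old monochromatic components. So the new monochromatic components of $B$ have at most $N$ vertices. Finally, add the blocks one at a time, permuting the colors in $B$ to match the color already given to $v_B$. As $v_B$ has no neighbor of its own color in $B$, no existing monochromatic component grows. Hence every monochromatic component of $G$ lies in one block and has at most $N$ vertices.
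\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For the sake of their induction, Liu and Oum prove a precolored version of Theorem~\ref{thm:main}~\cite[Theorem 3.6]{lo}. It says that, for some $\eta=\eta(H,\Delta)$, every $3$-coloring of a set $Y$ of at most $\eta$ vertices extends to $G$ so that the monochromatic components meeting $Y$ have at most $\abs Y^2\Delta$ vertices in total, and every monochromatic component has at most $\eta^2\Delta$ vertices. This follows from Theorem~\ref{thm:main} with $\eta=2\Delta^2N$, by the recoloring used in their Claim~1. We may assume that $Y$ is nonempty and that color $3$ is prescribed somewhere on $Y$. Start with the coloring from Theorem~\ref{thm:main}. Give $Y$ its prescribed colors, give $N_G(Y)$ color $2$, and give the vertices at distance two from $Y$ color $1$. Monochromatic components meeting $Y\cup N_G(Y)$ stay inside this set, which has at most $(\Delta+1)\abs Y$ vertices. This is at most $\abs Y^2\Delta$ if $\abs Y\ge2$, and if $\abs Y=1$ then $Y$ is itself a monochromatic component. All other monochromatic components have at most $\abs Y\Delta^2(1+\Delta N)\le\eta^2\Delta$ vertices.

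The degree bound in Lemma~\ref{lem:nbhd} is necessary. A planar grid together with a vertex adjacent to all of it has no $K_6$ minor, while the neighborhood of that vertex can have arbitrarily large tree-width.

Likewise, Lemma~\ref{lem:oct} needs $2$-connectivity. Take a bipartite graph of maximum degree three with a large complete minor, and attach two triangles at each vertex. The resulting graph has no odd $K_4$ minor, but its only minimum odd cycle transversal is the vertex set of the original graph. This is why the blocks are colored separately.

\end{document}
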